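\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1.}}

\title{Core Decomposition by Noisy Peeling\\in the Continual Release Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Epasto, Liu, Mukherjee, and Zhou showed that the core numbers of a growing graph can be released after every insertion with pure edge-differential privacy, multiplicative error $2+\eta$, polylogarithmic additive error, and space near-linear in the number of vertices. We give a short, self-contained proof of a stronger theorem. The algorithm samples the edges, gives every vertex a geometrically distributed bonus, runs ordinary peeling, and publishes the survivors. It uses neither a level data structure nor the sparse vector technique. For constant $\eta>0$, it has multiplicative error $1+\eta$ and additive error $O(\eps^{-1}\log n)$, and it uses $O(n\log^2 n)$ space in the worst case. Replacing peeling by a minimum cut gives the same bounds for releasing a densest subgraph.
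\end{abstract}

\section{Introduction}

The core number of a vertex measures how well connected a community it belongs to. In a network that keeps growing, one would like to publish these numbers as they change, without storing the network and without exposing any one connection. The \emph{continual release} model~\cite{DNPR10,CSS11} formalizes the last requirement: the whole history of publications must be differentially private (DP).

Epasto, Liu, Mukherjee, and Zhou~\cite{ELMZ24} gave the first algorithm meeting these demands. Their leading result, which we take as the main theorem of their paper, reads as follows.

\begin{theorem}[{\cite[Theorems 1.1 and 5.1]{ELMZ24}}]\label{thm:source}
For $\eta\in(0,1]$, there is an $\eps$-edge DP algorithm for insertion-only streams that, with probability $1-1/\poly(n)$, releases a $(2+\eta,\,O(\eta^{-2}\eps^{-1}\log^3 n))$-approximation of every core number after every update and uses $O(\eta^{-4}\eps^{-1}n\log^5 n)$ space.
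\end{theorem}

Their proof builds a sparsified level data structure, analyzes an adaptive multidimensional sparse vector technique, establishes two degree invariants, and ends with a pruning induction over the levels. We show that the textbook peeling algorithm can replace all of this.

\subsection{Noisy Peeling}

Fix a threshold $B$ and keep a growing set $C$ of vertices. After each update, give every vertex a fresh random bonus. Repeatedly remove a vertex outside $C$ whose remaining degree plus bonus is below $B$, and let the survivors be the new $C$. Our algorithm runs this procedure on edge samples of geometrically decreasing rates. The estimate for a vertex is determined by the sparsest sample in which it survives.

\subsection{Our Contributions}

A $(\beta,\zeta)$-approximation has multiplicative error $\beta$ and additive error $\zeta$. Table~\ref{table:results} compares the bounds.

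\begin{table}[ht]
\centering\small
\caption{Pure edge-DP continual release algorithms for insertion-only streams. Constant factors are omitted from the last two columns.}\label{table:results}
\smallskip
\begin{tabular}{lllll}
\toprule
Problem & Reference & Factor & Additive error & Space\\
\midrule
$k$-core & \cite{ELMZ24} & $2+\eta$ & $\eta^{-2}\eps^{-1}\log^3 n$ & $\eta^{-4}\eps^{-1}n\log^5 n$\\
 & Theorem~\ref{thm:core} & $1+\eta$ & $\eta^{-3}\eps^{-1}\log n$ & $\eta^{-3}n\log^2 n$\\
\midrule
Densest & \cite{ELMZ24} & $2+\eta$ & $\eta^{-1}\eps^{-1}\log^2 n$ & $\eta^{-2}\eps^{-1}n\log^2 n$\\
subgraph & \cite{ELMZ24} & $1+\eta$ & $\eta^{-4}\eps^{-1}\log^5 n$ & $\eta^{-5}\eps^{-1}n\log^5 n$\\
 & \cite{Zho25} & $2+\eta$ & $\eta^{-1}\log(1/\eta)\,\eps^{-1}\log n$ & $\eta^{-2}\log(1/\eta)\,\eps^{-1}n\log n$\\
 & Theorem~\ref{thm:dsg} & $1+\eta$ & $\eta^{-3}\eps^{-1}\log n$ & $\eta^{-3}n\log^2 n$\\
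\bottomrule
\end{tabular}
\end{table}

\myparagraph{$k$-Core Decomposition (Section~\ref{sec:core})}
Our main contribution is a short proof of the following statement.

\begin{theorem}[See Theorem~\ref{thm:core}]\label{thm:core-intro}
Core numbers can be continually released with $\eps$-edge DP as $(1+\eta,\,O(\eta^{-3}\eps^{-1}\log n))$-approximations, using $O(\eta^{-3}n\log^2 n)$ space.
\end{theorem}

Taking $\eta=1$ gives a $(2,O(\eps^{-1}\log n))$-approximation in $O(n\log^2 n)$ space. This one case implies Theorem~\ref{thm:source} for every $\eta\in(0,1]$, including its stated dependence on $\eta$ and $\eps$. For constant $\eta$, the additive error has the order of the static lower bound of~\cite{HSZ24}. The complete proof consists of Lemma~\ref{lem:sample}, the tail bound of Appendix~\ref{apx:prelims}, and Appendix~\ref{apx:core}. It invokes no result from the privacy or streaming literature.

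\myparagraph{Densest Subgraph (Section~\ref{sec:dsg})}
The same method also recovers both densest subgraph theorems of~\cite{ELMZ24}, without calling a static private algorithm. This part is not needed for Theorem~\ref{thm:core-intro}.

\begin{theorem}[See Theorem~\ref{thm:dsg}]
A vertex set inducing a $(1+\eta,\,O(\eta^{-3}\eps^{-1}\log n))$-approximate densest subgraph can be continually released with $\eps$-edge DP, using $O(\eta^{-3}n\log^2 n)$ space.
\end{theorem}

We do not treat the matching algorithm or the fully dynamic lower bounds of~\cite{ELMZ24}.

\section{Technical Overview}

\subsection{Challenges in Continual Release}

\myparagraph{Repeated Use of an Edge}
One edge can influence all $n$ core numbers at every later time, so composition over vertices or over times is too costly. In~\cite{ELMZ24}, each vertex makes a bounded number of public moves up a ladder of levels, and privacy is charged to those moves. The length of the ladder enters the error and the space. It also forces the factor $2+\eta$ in the analysis, since a short ladder only approximates peeling.

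\myparagraph{Sampling}
The edges that matter to a vertex depend on the state of the algorithm, which in turn depends on the sample. A Chernoff bound does not apply directly to such a set of edges.

\subsection{Detailed Description of Our Techniques}

\myparagraph{Publishing Only the Survivors}
We run peeling to completion and keep its order secret. The event that the survivors are exactly $C$ is the intersection of two independent events: the newcomers to $C$ pass their tests, and no larger set could have survived. An extra edge can only make the second event less likely. It helps the first only when one of its endpoints is a newcomer, and then by a factor of at most $2$ per endpoint. A vertex is a newcomer at most once. Hence an extra edge multiplies the probability of any history by at most $4$.

\myparagraph{Privacy from Sampling}
That bound is one-sided, and sampling supplies the other side. If each edge is kept with probability $p$, an extra edge multiplies the probability of any history by a factor between $1-p$ and $1+3p$. Our rates sum to $\eps/5$, so all samples together are $\eps$-DP.

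\myparagraph{Fixed Certificates}
We apply concentration only to sets of edges defined by the true graph. A vertex of high core number has many edges to other such vertices. A vertex of low core number has few edges left when exact peeling removes it. Once these counts are preserved in the sample, the outcome of noisy peeling is forced.

\section{Related Works}

\myparagraph{Streaming Algorithms}
Peeling is classical~\cite{MB83}. Sampling at geometric rates, and discarding edges between vertices already known to have high core number, come from the non-private sketch of Esfandiari, Lattanzi, and Mirrokni~\cite{ELM18}, on which~\cite{ELMZ24} also builds. Sampling for densest subgraph is due to~\cite{MTVV15,EHW16}, and its formulation as a cut problem to Goldberg~\cite{Gol84}.

\myparagraph{Continual Release Model}
The closest work is~\cite{ELMZ24}, and we know of no other proof of Theorem~\ref{thm:source}. Zhou~\cite{Zho25} simplified and improved its densest subgraph algorithm through a reduction to the static problem. We borrow his idea of letting geometrically decreasing sampling rates turn the privacy loss into a convergent series. For constant $\eps$ and $\eta$, his space bound is smaller than ours by a factor of $\log n$; his factor $1+\eta$ is obtained under approximate DP. General methods for monotone statistics~\cite{FHO21,GTZ26} release one number rather than one per vertex.

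\myparagraph{Private Graph Algorithms}
Private level structures were introduced in~\cite{DLRSSY22}. Noisy peeling of a static graph, with a public peeling order, appears in~\cite{DLL23,HSZ24}. Ghazi, Kamath, Kumar, Manurangsi, and Sealfon~\cite{GKKMS24} observed that sampling turns one-sided privacy into pure DP, and applied this to threshold tests with nonnegative noise. Lemma~\ref{lem:sample} is their observation. Perturbing the terminal edges of a cut problem, as in Appendix~\ref{apx:dsg}, is an idea of Dalirrooyfard, Mitrovi\'c, and Nevmyvaka~\cite{DMN23}. The step we add is Lemma~\ref{lem:core-private}: an entire history of hidden peeling runs has constant one-sided privacy cost.

\section{Preliminaries}

\subsection{Setting \& Notation}\label{sec:setting}

We use the model of~\cite{ELMZ24}. The set $V$ of $n\ge2$ vertices is public. A \emph{stream} is a fixed sequence of $T\le\poly(n)$ updates, each an edge or the empty update $\bot$, in which no edge occurs twice. The first $t$ updates form the graph $G_t$. The \emph{core number} $k_t(v)$ is the largest $k$ such that $v$ lies in a subgraph of $G_t$ of minimum degree at least $k$. For a graph $H$, we write $\deg_H(v,U)$ for the number of neighbors of $v$ in $U$, and $e_H(U)$ for the number of edges inside $U$. Space is counted in words of $O(\log n)$ bits.

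Fix $\eps,\eta\in(0,1]$ and a constant $c\ge1$. For $j\ge 0$, put
\[
\gamma=\frac{\eta}{4},\qquad
B=\left\lceil \frac{4}{\gamma^{2}}\ln\!\left(6Tn^{c+2}\right)\right\rceil,\qquad
p_j=\frac{\eps\gamma}{5(1+\gamma)^{j}},\qquad
\tau_j=\frac{B}{p_j}.
\]
Let $J$ be the number of indices $j\ge1$ with $\tau_j\le n$. The $\tau_j$ have ratio $1+\gamma$ and gaps at least $\gamma\tau_0\ge1$, so $J=O(\eta^{-1}\log n)$ and $J\le n$. Also,
\[
\sum_{j\ge1}p_j=\frac\eps5,\qquad (1+\gamma)^3\le1+\eta,\qquad
B=O(\eta^{-2}\log n),\qquad \tau_2=O(\eta^{-3}\eps^{-1}\log n).
\]
A \emph{bonus} is the number $Z$ of tails before the first head of a fair coin. Thus $\prob[Z=a]=2^{-a-1}$ for integers $a\ge0$, and $\prob[Z\ge a]=\min(1,2^{-a})$ for all integers $a$. All bonuses are independent.

\subsection{Continual Release}

Write $\mathcal M(S)$ for the sequence of all $T$ outputs of an online algorithm $\mathcal M$ on the stream $S$. Our algorithms have finitely many possible output sequences.

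\begin{definition}[Edge Differential Privacy]
$\mathcal M$ is \emph{$\eps$-edge DP} if $\prob[\mathcal M(S)=\sigma]\le e^{\eps}\,\prob[\mathcal M(S')=\sigma]$ for every $\sigma$ and all streams $S,S'$ that differ in one position.
\end{definition}

\subsection{Differential Privacy Tools}

\begin{definition}[One-Sided Privacy]
$\mathcal M$ is \emph{one-sided private} if $\prob[\mathcal M(S^+)=\sigma]\le4\,\prob[\mathcal M(S)=\sigma]$ for every $\sigma$, whenever $S^+$ arises from $S$ by replacing one $\bot$ with an edge.
\end{definition}

The \emph{sampled version} of $\mathcal M$ runs $J$ independent copies of $\mathcal M$. Each update is passed to copy $j\in\{1,\dots,J\}$ with probability $p_j$, independently, and otherwise that copy receives $\bot$.

\begin{lemma}[After {\cite[Lemma 3.1]{GKKMS24}}]\label{lem:sample}
If $\mathcal M$ is one-sided private, then the joint output of the copies in its sampled version is $\eps$-edge DP.
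\end{lemma}

\begin{proof}
Let $S,S'$ differ in one position, and let $S^\circ$ have $\bot$ there and agree with them elsewhere. Fix a copy, with rate $p\le1/5$, and an output sequence for it. Let $q$ be the probability of this sequence on $S^\circ$. On $S$, its probability is $q$ given that the differing update is dropped. Given that the update is kept, its probability is at most $4q$: fix the other sampling decisions, apply one-sided privacy, and average. So its probability on $S$ lies in $[(1-p)q,(1+3p)q]$, and the same holds on $S'$. Now $(1+3p)/(1-p)\le1+5p\le e^{5p}$. Multiplying over the independent copies gives the factor $\exp(5\sum_jp_j)\le e^\eps$.
\end{proof}

\section{$k$-Core Decomposition}\label{sec:core}

\begin{theorem}[Private Core Numbers in Small Space]\label{thm:core}
There is an $\eps$-edge DP, polynomial-time, one-pass algorithm for insertion-only streams that releases a number $\hat k_t(v)$ for every vertex $v$ after every update $t$. With probability at least $1-n^{-c}$, for all $t$ and $v$,
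\[
k_t(v)\le\hat k_t(v)\le\max\bigl\{(1+\eta)\,k_t(v),\ \tau_2\bigr\},
\qquad\text{where } \tau_2=O(\eta^{-3}\eps^{-1}\log n).
\]
The algorithm always uses $O(\eta^{-3}n\log^2n)$ space.
\end{theorem}

\myparagraph{Algorithm Intuition}
Sampling at rate $p_j$ scales a degree of $\tau_j$ down to about $B$, and the bonuses are small compared with $B$. Peeling the $j$-th sample at threshold $B$ therefore approximates the $\tau_j$-core of the true graph. Edges between survivors can be forgotten, and the peeling run itself certifies that few other edges exist.

\myparagraph{Analysis}
Appendix~\ref{apx:core-alg} gives the algorithm, Appendix~\ref{apx:core-priv} proves privacy, and Appendix~\ref{apx:core-util} proves the error and space bounds.

\section{Densest Subgraph}\label{sec:dsg}

For nonempty $U\subseteq V$, let $\den_t(U)=e_{G_t}(U)/|U|$, and let $\OPT_t$ be the maximum of $\den_t$.

\begin{theorem}[Private Densest Subgraph in Small Space]\label{thm:dsg}
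There is an $\eps$-edge DP, polynomial-time, one-pass algorithm for insertion-only streams that releases a nonempty set $R_t\subseteq V$ after every update $t$. With probability at least $1-n^{-c}$, for all $t$,
\[
\den_t(R_t)\ge\frac{\OPT_t}{1+\eta}-O(\eta^{-3}\eps^{-1}\log n).
\]
The algorithm always uses $O(\eta^{-3}n\log^2n)$ space.
\end{theorem}

This implies \cite[Theorem 6.2]{ELMZ24}, and its case $\eta=1$ implies \cite[Theorem 6.1]{ELMZ24}.

\myparagraph{Algorithm Intuition}
Each copy waits until some vertex set has sampled density above $B$, counting bonuses as edges. It then publishes one such set and stops. The proof is in Appendix~\ref{apx:dsg}.

\section{Conclusion \& Future Work}

Noisy peeling needs no auxiliary data structure to be private under continual release, provided only its survivors are published. We have not optimized the dependence on $\eta$ or the update time. It would be interesting to know whether core numbers can be continually released with polylogarithmic additive error and no multiplicative error, even with unlimited space.

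\begin{thebibliography}{DLRSSY22}\small
\bibitem[CSS11]{CSS11} T.-H. H. Chan, E. Shi, and D. Song. Private and continual release of statistics. \emph{ACM TISSEC}, 2011.
\bibitem[DLL23]{DLL23} L. Dhulipala, G. Z. Li, and Q. C. Liu. Near-optimal differentially private $k$-core decomposition. arXiv:2312.07706.
\bibitem[DLRSSY22]{DLRSSY22} L. Dhulipala, Q. C. Liu, S. Raskhodnikova, J. Shi, J. Shun, and S. Yu. Differential privacy from locally adjustable graph algorithms: $k$-core decomposition, low out-degree ordering, and densest subgraphs. \emph{FOCS}, 2022.
\bibitem[DMN23]{DMN23} M. Dalirrooyfard, S. Mitrovi\'c, and Y. Nevmyvaka. Nearly tight bounds for differentially private min $s$-$t$ and multiway cut. arXiv:2312.16370.
\bibitem[DNPR10]{DNPR10} C. Dwork, M. Naor, T. Pitassi, and G. N. Rothblum. Differential privacy under continual observation. \emph{STOC}, 2010.
\bibitem[EHW16]{EHW16} H. Esfandiari, M. Hajiaghayi, and D. P. Woodruff. Brief announcement: Applications of uniform sampling: Densest subgraph and beyond. \emph{SPAA}, 2016.
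\bibitem[ELM18]{ELM18} H. Esfandiari, S. Lattanzi, and V. Mirrokni. Parallel and streaming algorithms for $k$-core decomposition. \emph{ICML}, 2018.
\bibitem[ELMZ24]{ELMZ24} A. Epasto, Q. C. Liu, T. Mukherjee, and F. Zhou. Sublinear space graph algorithms in the continual release model. arXiv:2407.17619.
\bibitem[FHO21]{FHO21} H. Fichtenberger, M. Henzinger, and L. Ost. Differentially private algorithms for graphs under continual observation. arXiv:2106.14756.
\bibitem[GKKMS24]{GKKMS24} B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi, and A. Sealfon. Individualized privacy accounting via subsampling with applications in combinatorial optimization. \emph{ICML}, 2024. arXiv:2405.18534.
\bibitem[Gol84]{Gol84} A. V. Goldberg. Finding a maximum density subgraph. Technical report, UC Berkeley, 1984.
\bibitem[GTZ26]{GTZ26} N. Gogate, K. Tomashevsky, and S. Zhou. A simple black-box framework for differentially private continual release on data streams. arXiv:2611.39229.
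\bibitem[HSZ24]{HSZ24} M. Henzinger, A. R. Sricharan, and L. Zhu. Tighter bounds for local differentially private core decomposition and densest subgraph. Preprint, 2024.
\bibitem[MB83]{MB83} D. W. Matula and L. L. Beck. Smallest-last ordering and clustering and graph coloring algorithms. \emph{J. ACM}, 1983.
\bibitem[MTVV15]{MTVV15} A. McGregor, D. Tench, S. Vorotnikova, and H. T. Vu. Densest subgraph in dynamic graph streams. \emph{MFCS}, 2015.
\bibitem[Zho25]{Zho25} F. Zhou. Continual release of densest subgraphs: Privacy amplification \& sublinear space via subsampling. arXiv:2510.11640.
\end{thebibliography}

\appendix

\section{Deferred Preliminaries}\label{apx:prelims}

We need the Chernoff bound with bonuses included. Put $\theta=2e^{-\gamma^2B/4}$, so that $3n^2T\theta\le n^{-c}$. Core decomposition uses only the case $r=1$ below.

\begin{lemma}\label{lem:tail}
Let $r\ge1$, let $X$ be binomial with mean $\mu$, and let $Z_1,\dots,Z_r$ be bonuses independent of $X$.
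\begin{enumerate}
\item If $\mu\ge(1+\gamma)rB$, then $\prob[X\le rB]\le\theta^r$.
\item If $\mu\le rB/(1+\gamma)$, then $\prob[X+Z_1+\dots+Z_r\ge rB]\le\theta^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\expect[s^X]\le e^{(s-1)\mu}$ for $s>0$, and $\expect[(1+\gamma)^{Z_i}]=1/(1-\gamma)\le2$. Markov's inequality, with $s=1/(1+\gamma)$ and $s=1+\gamma$ respectively, bounds the two probabilities by
\[
e^{-rB\,(\gamma-\ln(1+\gamma))}
\qquad\text{and}\qquad
2^r\,e^{-rB\,(\ln(1+\gamma)-\gamma/(1+\gamma))}.
\]
The coefficients of $-rB$ are $\int_0^\gamma\frac{x\,dx}{1+x}$ and $\int_0^\gamma\frac{x\,dx}{(1+x)^2}$. Both are at least $\gamma^2/4$, since $(1+\gamma)^2\le2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:core}}\label{apx:core}

\subsection{Detailed Algorithm Description}\label{apx:core-alg}

\begin{algorithm}[ht]
\caption{\textsc{Peel}}\label{alg:peel}
\DontPrintSemicolon
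$C_0\gets\varnothing$ and $H\gets$ the empty graph on $V$\;
\For{$t=1,\dots,T$}{
  add the $t$-th update to $H$, unless it is $\bot$\;
  draw a fresh bonus $Z_t(v)$ for every $v\in V$, and set $U\gets V$\;
  \While{some $v\in U\setminus C_{t-1}$ has $\deg_H(v,U)+Z_t(v)<B$}{
    remove the first such $v$ from $U$\;
  }
  output $C_t\gets U$\;
  delete from $H$ all edges inside $C_t$\;
}
\end{algorithm}

Run the sampled version of \textsc{Peel} (Algorithm~\ref{alg:peel}), and let $C_t^j$ be the output of copy $j$. Release
\[
\hat k_t(v)=\tau_{j+2},\qquad\text{where $j$ is the largest index with $v\in C^j_t$, or $j=0$ if there is none.}
\]

In each copy, $C_{t-1}\subseteq C_t$, and only degrees of vertices outside $C_{t-1}$ are examined at time $t$. So deleting edges never affects an output. We may therefore compute degrees in the graph $H_t$ of \emph{all} edges that the copy has received by time $t$.

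\subsection{Privacy Guarantee}\label{apx:core-priv}

\begin{lemma}\label{lem:core-private}
\textsc{Peel} is one-sided private.
\end{lemma}

\begin{proof}
Fix a history $\varnothing=C_0\subseteq C_1\subseteq\dots\subseteq C_T$. Given the outputs before time $t$, we claim that the output at time $t$ is $C_t$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] every $v\in C_t\setminus C_{t-1}$ has $\deg_{H_t}(v,C_t)+Z_t(v)\ge B$;
\item[(b)] every set $A\supsetneq C_t$ contains some $v\notin C_t$ with $\deg_{H_t}(v,A)+Z_t(v)<B$.
\end{enumerate}
If the loop ends at $C_t$, then (a) is its stopping condition, and the first vertex removed from $A$ witnesses (b). Conversely, (a) prevents any vertex of $C_t$ from being the first of $C_t$ to be removed, and (b) prevents the loop from stopping at a larger set.

Event (a) involves only bonuses inside $C_t$, and event (b) only bonuses outside $C_t$. They are independent, so the probability of the history is
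\[
\prod_{t=1}^T\Bigl(\prob[\text{(b) holds at time }t]\cdot
\prod_{v\in C_t\setminus C_{t-1}}\min\bigl\{1,\,2^{\deg_{H_t}(v,C_t)-B}\bigr\}\Bigr).
\]
Now replace one $\bot$ in the stream with an edge $\{x,y\}$. Degrees do not decrease, so the probability of (b) does not increase. The factor of a vertex $v$ is unchanged unless $v\in\{x,y\}$, in which case it at most doubles. Each vertex lies in $C_t\setminus C_{t-1}$ for at most one $t$. Hence the product grows by a factor of at most $4$.
\end{proof}

The released estimates are a function of the sets $C_t^j$, so they are $\eps$-edge DP by Lemma~\ref{lem:sample}.

\subsection{Approximation and Space Guarantees}\label{apx:core-util}

\begin{lemma}\label{lem:sandwich}
With probability at least $1-n^{-c}$, for all $1\le j\le J$ and all $t$,
\[
\{v:k_t(v)\ge\tau_{j+1}\}\ \subseteq\ C^j_t\ \subseteq\ \{v:k_t(v)>\tau_{j-1}\}.
\]
\end{lemma}

\begin{proof}
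Fix $j$ and write $C_t=C_t^j$. Let $K_t=\{v:k_t(v)\ge\tau_{j+1}\}$ and $W_t=\{v:k_t(v)\le\tau_{j-1}\}$. We assign to each $v\in K_t\cup W_t$ a set $F_t(v)$ of edges of $G_t$, depending only on the stream.
\begin{itemize}
\item For $v\in K_t$, take the edges from $v$ into $K_t$. The subgraph witnessing the core number of $v$ lies in $K_t$, so $|F_t(v)|\ge\tau_{j+1}$.
\item For $W_t$, repeatedly delete from $G_t$ the first vertex of current degree at most $\tau_{j-1}$. This deletes exactly $W_t$: the remaining vertices have degree above $\tau_{j-1}$, and no subgraph of minimum degree above $\tau_{j-1}$ can lose a first vertex. Let $F_t(v)$ be the edges that $v$ has when it is deleted, so $|F_t(v)|\le\tau_{j-1}$.
\end{itemize}
Let $X_t(v)$ be the number of edges of $F_t(v)$ in $H_t$. It is binomial, with mean at least $(1+\gamma)B$ for $v\in K_t$ and at most $B/(1+\gamma)$ for $v\in W_t$. By Lemma~\ref{lem:tail} and a union bound over $j$, $t$, and $v$, except with probability $JTn\theta\le n^{-c}$,
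\[
X_t(v)>B\quad\text{for all }v\in K_t,
\qquad\qquad
X_t(v)+Z_t(v)<B\quad\text{for all }v\in W_t.
\]

The first inequality prevents any vertex of $K_t$ from being the first of $K_t$ that \textsc{Peel} removes. Hence $K_t\subseteq C_t$.

We show $W_t\cap C_t=\varnothing$ by induction on $t$, starting from $C_0=\varnothing$. Core numbers never decrease, so $W_t\subseteq W_{t-1}$, and thus $W_t$ avoids $C_{t-1}$. Suppose that $W_t$ meets $C_t$, and let $v$ be the earliest deleted vertex of $W_t\cap C_t$. All of $C_t$ was present when $v$ was deleted, so every edge from $v$ into $C_t$ belongs to $F_t(v)$. Then $\deg_{H_t}(v,C_t)+Z_t(v)<B$ and $v\notin C_{t-1}$, so the loop could not have stopped at $C_t$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:space}
\textsc{Peel} never stores more than $nB$ edges.
\end{lemma}

\begin{proof}
At the end of step $t$, every stored edge has an endpoint that was removed from $U$ during that step. Charge the edge to the endpoint removed first. Bonuses are nonnegative, so each vertex is charged at most $B-1$ edges. The next update adds at most one more.
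\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Privacy was shown above. Assume the event of Lemma~\ref{lem:sandwich}, and let $j$ be the index defining $\hat k_t(v)=\tau_{j+2}$. Then $k_t(v)<\tau_{j+2}$: either $j<J$ and $v\notin C_t^{j+1}$, or $j=J$ and $\tau_{j+2}>n$. If $j=0$, the estimate is $\tau_2$. If $j\ge1$, then $v\in C_t^j$, so
\[
\hat k_t(v)=(1+\gamma)^3\tau_{j-1}\le(1+\eta)\,k_t(v).
\]
Capping the bonuses at $B+1$ changes no output, so each fits in a word. By Lemma~\ref{lem:space}, the $J$ copies use $O(JnB)=O(\eta^{-3}n\log^2n)$ space. Each update takes polynomial time.
\end{proof}

\section{Proof of Theorem~\ref{thm:dsg}}\label{apx:dsg}

\subsection{Detailed Algorithm Description}

The procedure \textsc{Cut} stores the graph $H_t$ of the edges it has received. At time $t$, it draws fresh bonuses and \emph{selects} the smallest maximizer $D_t\subseteq V$ of
\[
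f_t(U)=e_{H_t}(U)+\sum_{v\in U}\bigl(Z_t(v)-B\bigr).
\]
It outputs $D_t$. If $D_t\ne\varnothing$, it \emph{stops}: it discards its edges and repeats this output forever. We run the sampled version of \textsc{Cut} and release as $R_t$ the output of the stopped copy of largest index, or $V$ if no copy has stopped.

To compute $D_t$, put $w_v=2B-2Z_t(v)-\deg_{H_t}(v,V)$. Then $-2f_t(U)$ equals the number of edges leaving $U$ plus $\sum_{v\in U}w_v$. Give the edges of $H_t$ unit capacity. Join $v$ to a sink with capacity $w_v$ if $w_v>0$, and to a source with capacity $-w_v$ otherwise. Up to an additive constant, $-2f_t(U)$ is the capacity of the cut with $U$ on the source side. So the smallest maximizer is unique, and a maximum flow computation finds it in polynomial time and linear space.

\subsection{Privacy Guarantee}

\begin{lemma}\label{lem:dsg-private}
\textsc{Cut} is one-sided private.
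\end{lemma}

\begin{proof}
We use one observation. If $D$ is selected for a function $f$, and $D$ maximizes $g$, then $D$ is selected for $f+g$. Indeed, $D$ maximizes $f+g$, and every maximizer of $f+g$ also maximizes $f$.

The probability of a history is the product, over the times up to and including the stopping time (or all times, if it never stops), of the probability of selecting the prescribed set $D$. Let $S^+$ have the extra edge $\{x,y\}$. Before that edge arrives, the factors for $S^+$ and $S$ agree. At any time from its arrival on, take bonuses for which $S^+$ selects $D$.
\begin{itemize}
\item Suppose $\{x,y\}\not\subseteq D$. Removing the edge adds $g(U)=-\mathbf 1[\{x,y\}\subseteq U]$ to the objective, and $D$ maximizes $g$. So $S$ selects $D$ with the same bonuses, and the factor for $S^+$ is at most that for $S$.
\item Suppose $\{x,y\}\subseteq D$. Remove the edge and raise the bonuses of $x$ and $y$ by one. This adds $g(U)=\mathbf 1[\{x,y\}\cap U\ne\varnothing]$, and again $D$ maximizes $g$. So $S$ selects $D$ with the raised bonuses. Raising is injective and divides the probability of a bonus vector by $4$, so the factor for $S^+$ is at most $4$ times that for $S$.
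\end{itemize}
The second case can occur only at the stopping time.
\end{proof}

\subsection{Approximation and Space Guarantees}

\begin{proof}[Proof of Theorem~\ref{thm:dsg}]
Privacy follows from Lemmas~\ref{lem:dsg-private} and~\ref{lem:sample}.

For the analysis, let each copy keep sampling edges and drawing bonuses after it stops, so that $f_t$ is always defined. Fix a copy $j$ and a time $t$, and consider two events.
\begin{enumerate}
\item Every nonempty $U$ with $\den_t(U)\le\tau_{j-1}$ has $f_t(U)<0$. By Lemma~\ref{lem:tail} with $r=|U|$, this fails with probability at most $\sum_{r\ge1}n^r\theta^r\le2n\theta$.
\item If $\OPT_t\ge\tau_{j+1}$, then a fixed densest set $U^*$ of $G_t$ has $f_t(U^*)>0$. By Lemma~\ref{lem:tail}, this fails with probability at most $\theta$.
\end{enumerate}
Both hold for all $j$ and $t$, except with probability $3nJT\theta\le n^{-c}$. Recall that $f_t(\varnothing)=0$. By the first event, the set published by a stopped copy $j$ has density above $\tau_{j-1}$ at the stopping time, and hence at all later times. By the second, copy $j$ has stopped by time $t$ whenever $\OPT_t\ge\tau_{j+1}$.

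Let $j$ be the largest index of a copy that has stopped by time $t$, or $0$ if there is none. Then $\OPT_t<\tau_{j+2}$, since either copy $j+1$ is still running or $\tau_{j+2}>n$. If $j=0$, then $\OPT_t<\tau_2$, and any set satisfies the claimed bound. If $j\ge1$, then
\[
\den_t(R_t)>\tau_{j-1}=\frac{\tau_{j+2}}{(1+\gamma)^3}>\frac{\OPT_t}{1+\eta}.
\]

Finally, a copy that does not stop at time $t$ has $f_t(V)\le0$, so it holds at most $nB$ edges, and the next update adds at most one. Capping the bonuses at $B+1$ changes no maximizer, because a vertex with such a bonus lies in every maximizer with or without the cap. The total space is therefore $O(JnB)=O(\eta^{-3}n\log^2n)$.
\end{proof}

\end{document}
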